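\documentclass[10pt]{article}

\usepackage{latexsym,amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\def\P{\mathfrak{P}_n}
\def\R{{\mathbb R}}
\def\K{{\mathcal K}_n}
\def\inte{{\rm int}}

\begin{document}

\title{Short proofs of the duality theorems for affine invariant points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meyer, Sch\"utt and Werner proved that a proper affine invariant point is always surjective, that it has a dual exactly when it is injective, and that injectivity can fail in every dimension $n\ge 2$. We give short, self-contained proofs of these three theorems. The first two follow from a single inequality, valid for all convex bodies. For the third, we use the centroid with an exponential weight.
\end{abstract}

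\section{Introduction.}

Much of convex geometry deals with constructions that do not depend on a choice of affine coordinates. The simplest of them attach a point to each convex body, as the centroid and the Santal\'o point do. In 1963, Gr\"unbaum \cite{Gr} proposed to study all such constructions together: an {\em affine invariant point} is a continuous map $p$, from convex bodies to points, that commutes with invertible affine maps. Several of his questions were answered in \cite{AIP}.

The centroid and the Santal\'o point are exchanged by polarity. This led Meyer, Sch\"utt and Werner \cite{DAIP} to call $q$ a {\em dual} of $p$ if
$$q\big(K^{p(K)}\big)=p(K)$$
for every convex body $K$, where $K^z$ is the polar of $K$ about $z$. Their three main theorems concern points that are proper, that is, always interior. Theorem \ref{surj} says that every convex body is of the form $K^{p(K)}$. Theorem \ref{noninj} says that $K$ need not be unique. Theorem \ref{dual} says that uniqueness of $K$ is equivalent to the existence of a dual, and that duality is an involution.

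We prove all three theorems in full. Put $F_C(z)=p\big((C-z)^\circ\big)$. Theorems \ref{surj} and \ref{dual} both come from the inequality
\begin{equation}\label{key}
1+\langle F_C(z),z\rangle\ \ge\ \frac{c}{1-\|z\|_C},
\end{equation}
where $\|\cdot\|_C$ is the gauge of $C$ and $c>0$ depends only on $p$. Near $\partial C$, it shows that $\langle F_C(z),z\rangle$ is large, so that $F_C$ has a zero by Brouwer's theorem. At a zero, it gives $\|z\|_C\le 1-c$, and this makes the dual point continuous.

The reduction to the zeros of $F_C$ and the use of Brouwer's theorem are due to \cite{DAIP}, and Lemma 5 there is an asymptotic estimate of the same type as (\ref{key}). In \cite{DAIP}, that estimate is followed by a study of the limiting direction of $F_C$ for bodies of class $C^2_+$ and by an approximation argument. A further chain of lemmas shows that $K\mapsto K^{p(K)}$ is a homeomorphism when it is bijective. Our observation is that (\ref{key}) replaces all these steps.

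The example for Theorem \ref{noninj} in \cite{DAIP} is the centroid of a union of two caps, whose widths are adjusted by a computation on a trapezoid. We keep the direction $w(K)$ of these caps and the shape of the test body, but replace the caps by an exponential weight. Another route to Theorem \ref{noninj} is due to Mordhorst \cite{Mo}. Building on ideas of Kuchment, he proved that every interior point fixed by the affine symmetries of a body is the value of a proper affine invariant point; see \cite{Iu, JP} for related proofs. He also obtained the stronger result that points without a dual are generic. His construction uses an equivariant extension from bodies in John position, Tietze's theorem and averaging over the orthogonal group. None of this is needed for our example.

Section \ref{background} lists the classical facts that we use. Inequality (\ref{key}) is proved in Section \ref{Section:dual}, and the three theorems in Section \ref{main}. Results from \cite{AIP, DAIP} are numbered as in the arXiv versions. They are cited for credit only.

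\section{Notation and background material.}\label{background}

Let $\K$ be the space of compact convex subsets of $\R^n$ with nonempty interior, with the Hausdorff metric. We write $B_2^n$ for the Euclidean unit ball, $S^{n-1}$ for its boundary, and $h_K(u)=\max_{x\in K}\langle x,u\rangle$. If $0\in\inte(K)$, the polar body and the gauge of $K$ are
$$K^\circ=\{y: h_K(y)\le 1\},\qquad \|z\|_K=\min\{t\ge 0: z\in tK\}=\max_{u\in K^\circ}\langle u,z\rangle .$$
For an invertible linear map $S$, one has
\begin{equation}\label{adjoint}
(SK)^\circ=S^{*-1}(K^\circ).
\end{equation}
For $z\in\inte(K)$, put $K^z=(K-z)^\circ+z$. Then $z\in\inte(K^z)$ and $(K^z)^z=K$. The pairs $(K,z)$ with $z\in\inte(K)$ form an open subset of $\K\times\R^n$, on which $(K,z)\mapsto (K-z)^\circ$ is continuous.

Besides these elementary facts (see \cite{Sch}), we use three classical theorems.
\begin{itemize}
\item {\em John} \cite{Jo}: every $K\in\K$ has an affine image in ${\mathcal J}=\{L\in\K: B_2^n\subset L\subset nB_2^n\}$.
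\item {\em Blaschke} \cite{Sch}: ${\mathcal J}$ is compact.
\item {\em Brouwer} \cite{De}: every continuous map of a convex body into itself has a fixed point.
\end{itemize}

\begin{definition}
An affine invariant point is a continuous map $p:\K\to\R^n$ such that $p(TK)=T(p(K))$ for all $K\in\K$ and all invertible affine maps $T$. The set of these maps is $\P$. We call $p$ proper if $p(K)\in\inte(K)$ for all $K$.
\end{definition}

The centroid $g$ is a proper affine invariant point. If $K=-K$, then $p(K)=-p(K)=0$ for all $p\in\P$.

\section{Dual affine invariant points.}\label{Section:dual}

\begin{definition}[\cite{DAIP}]
Let $p\in\P$ be proper. A point $q\in\P$ is a dual of $p$ if $q(K^{p(K)})=p(K)$ for all $K\in\K$. We call $p$ surjective if every $C\in\K$ equals $K^{p(K)}$ for some $K\in\K$. We call $p$ injective if $K_1^{p(K_1)}=K_2^{p(K_2)}$ implies $p(K_1)=p(K_2)$.
\end{definition}

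Throughout this section, $p\in\P$ is proper. For $C\in\K$, define the continuous map
$$F_C:\inte(C)\to\R^n,\qquad F_C(z)=p\big((C-z)^\circ\big)=p(C^z)-z,$$
and let $Z(C)$ be its set of zeros. Then
\begin{equation}\label{Z}
Z(C)=\{z\in\inte(C): p(C^z)=z\}=\{p(K): K\in\K,\ K^{p(K)}=C\}.
\end{equation}
Indeed, if $p(C^z)=z$, then $K=C^z$ satisfies $p(K)=z$ and $K^{p(K)}=C$. Conversely, if $K^{p(K)}=C$ and $z=p(K)$, then $z\in\inte(C)$ and $C^z=K$, so that $p(C^z)=z$.

If $Tx=Sx+b$ is an invertible affine map, (\ref{adjoint}) gives
\begin{equation}\label{equiv}
F_{TC}(Tz)=S^{*-1}F_C(z),\qquad\hbox{hence}\qquad Z(TC)=T\big(Z(C)\big).
\end{equation}

The first lemma is a variant of \cite[Proposition 1]{AIP}, and rests on the same compactness argument.

\begin{lemma}\label{harnack}
There is $c\in(0,1)$ such that $f(p(K))\ge c\,\max_K f$ for every $K\in\K$ and every affine function $f$ that is nonnegative on $K$.
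\end{lemma}

\noindent{\bf Proof.}
The statement is affine invariant, so we may assume that $K\in{\mathcal J}$. The function $(K,u)\mapsto h_K(u)-\langle p(K),u\rangle$ is continuous and positive on the compact set ${\mathcal J}\times S^{n-1}$. Let $\delta>0$ be its minimum. Then $p(K)+\delta B_2^n\subset K$, and therefore $f(p(K))\ge\delta|\nabla f|$. As $K$ has diameter at most $2n$,
$$\max_K f\le f(p(K))+2n|\nabla f|\le\Big(1+\frac{2n}{\delta}\Big)f(p(K)).\qquad\square$$

\begin{lemma}\label{keylemma}
With this constant $c$, inequality (\ref{key}) holds for all $C\in\K$ with $0\in\inte(C)$ and all $z\in\inte(C)$. In particular, $Z(C)\subset(1-c)C$ for such $C$.
\end{lemma}

\noindent{\bf Proof.}
Let $K=(C-z)^\circ$ and $f(y)=1+\langle y,z\rangle$. Since $-z\in C-z$, we have $f\ge 0$ on $K$. Put $t=\|z\|_C<1$ and choose $u\in C^\circ$ with $\langle u,z\rangle=t$. Then $\langle u,x-z\rangle\le 1-t$ for all $x\in C$, so $u/(1-t)\in K$. By Lemma \ref{harnack},
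$$1+\langle F_C(z),z\rangle=f(p(K))\ge c\,f\Big(\frac{u}{1-t}\Big)=\frac{c}{1-t}.$$
If $F_C(z)=0$, this says that $t\le 1-c$. $\square$

\vskip 2mm
The next statement is \cite[Proposition 2]{DAIP}. Given Lemma \ref{keylemma}, it follows by the standard argument for coercive vector fields (see, e.g., \cite{De}).

\begin{proposition}\label{onto}
For every $C\in\K$, the map $F_C:\inte(C)\to\R^n$ is onto.
\end{proposition}

\noindent{\bf Proof.}
By (\ref{equiv}), we may assume that $0\in\inte(C)$. Fix $x\in\R^n$. Since $\langle x,\cdot\rangle$ is bounded on $C$, (\ref{key}) provides $t\in(0,1)$ such that
\begin{equation}\label{outward}
\langle F_C(z)-x,z\rangle>0\qquad\hbox{whenever }\|z\|_C=t.
\end{equation}
Let $\rho(y)=y/\max(1,\|y\|_C/t)$ be the radial retraction of $\R^n$ onto $tC$. By Brouwer's theorem, some $z\in tC$ satisfies $z=\rho\big(z+x-F_C(z)\big)$. Thus $z+x-F_C(z)=\mu z$ with $\mu\ge 1$, and $\mu>1$ is possible only if $\|z\|_C=t$. In that case $\langle F_C(z)-x,z\rangle=(1-\mu)|z|^2<0$, contrary to (\ref{outward}). Hence $\mu=1$ and $F_C(z)=x$. $\square$

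\section{The main theorems.}\label{main}

By Proposition \ref{onto}, $Z(C)$ is never empty. In view of (\ref{Z}), this proves the first theorem.

\begin{theorem}[\cite{DAIP}]\label{surj}
If $p\in\P$ is proper, then $p$ is surjective.
\end{theorem}

The corresponding statement for injectivity is false.

\begin{theorem}[\cite{DAIP}]\label{noninj}
In every dimension $n\ge 2$, some proper $p\in\P$ fails to be injective.
\end{theorem}

We prove this last. By the next theorem, such a point has no dual.

\begin{theorem}[\cite{DAIP}]\label{dual}
For a proper $p\in\P$, the following conditions are equivalent.

(i) $p$ has a dual.

(ii) $p$ is a dual of some proper $r\in\P$.

(iii) $p$ is injective.

\noindent
When they hold, the dual $p^\circ$ of $p$ is unique and proper, the point $r$ in (ii) equals $p^\circ$, and $p$ is the only dual of $p^\circ$.
\end{theorem}

\subsection{Proof of Theorem \ref{dual}.}

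Since $Z(C)\ne\emptyset$, (\ref{Z}) shows that $p$ is injective if and only if every $Z(C)$ is a single point. It also shows that $q\in\P$ is a dual of $p$ if and only if
\begin{equation}\label{Zq}
Z(C)=\{q(C)\}\qquad\hbox{for all }C\in\K.
\end{equation}
Hence (i) implies (iii), and a dual $q$ is unique. Moreover, $q(C)\in Z(C)$ means that $q(C)\in\inte(C)$ and $p(C^{q(C)})=q(C)$. We have thus shown:
\begin{quote}
A proper point has at most one dual. This dual is proper, and has the original point as a dual.
\end{quote}
Applied to $p$, this gives (i)$\implies$(ii). Applied to $r$, it gives (ii)$\implies$(i) and $r=p^\circ$. Applied to $p^\circ$, it shows that $p$ is the only dual of $p^\circ$.

It remains to prove (iii)$\implies$(i). Define $q$ by (\ref{Zq}). By (\ref{equiv}), $q$ commutes with invertible affine maps, so only continuity has to be checked. Let $C_k\to C$ in $\K$. After a translation, $0\in\inte(C)$. For large $k$ we then have $0\in\inte(C_k)$, and $q(C_k)\in(1-c)C_k$ by Lemma \ref{keylemma}. So the sequence $(q(C_k))$ is bounded, and each of its cluster points $z$ lies in $(1-c)C\subset\inte(C)$. Passing to the limit along a subsequence in $p\big((C_k-q(C_k))^\circ\big)=0$ gives $F_C(z)=0$, that is, $z=q(C)$. Hence $q(C_k)\to q(C)$. $\square$

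\subsection{Proof of Theorem \ref{noninj}.}

For $K\in\K$ and $\lambda\in\R$, put
$$w(K)=g\big((K-g(K))^\circ\big),\qquad
p_\lambda(K)=\frac{\int_K x\,\exp\big(\lambda\langle x,w(K)\rangle\big)\,dx}{\int_K \exp\big(\lambda\langle x,w(K)\rangle\big)\,dx}.$$
The vector $w(K)$ is taken from \cite{AIP, DAIP}. Exponential weights are a classical way of moving a centroid; see, e.g., \cite{Kl}.

\begin{lemma}\label{tilt}
Each $p_\lambda$ is a proper affine invariant point.
\end{lemma}

\noindent{\bf Proof.}
The barycenter of a positive density on $K$ is an interior point of $K$. Continuity holds because $w$ is continuous and because $K_k\to K$ implies that the volume of $K_k\triangle K$ tends to $0$. If $Tx=Sx+b$, then $w(TK)=S^{*-1}w(K)$ by (\ref{adjoint}). So $\langle Tx,w(TK)\rangle-\langle x,w(K)\rangle$ does not depend on $x$, and a change of variables gives $p_\lambda(TK)=T(p_\lambda(K))$. $\square$

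\vskip 2mm
Let $n\ge 2$ and $0<a<1$, and consider the truncated cone
$$L=\{(s,y)\in\R\times\R^{n-1}: a\le s\le 1,\ |y|\le s\}.$$
Write $e_1=(1,0)$. For $a<t<1$, the body $L-te_1$ is defined by the inequalities
$$s\le 1-t,\qquad -s\le t-a,\qquad \langle y,v\rangle-s\le t\quad(v\in B_2^{n-1}).$$
Therefore $D_t=(L-te_1)^\circ$ is the double cone with base $\{m\}\times\frac1t B_2^{n-1}$ and apexes $\alpha e_1$ and $\beta e_1$, where
$$\beta=-\frac{1}{t-a}\ <\ m=-\frac1t\ <\ \alpha=\frac{1}{1-t}.$$

\begin{lemma}\label{axis}
If $a$ is small enough, then for every $t\in(a,1)$ there is $\lambda\in\R$ with $p_\lambda(L)=te_1$.
\end{lemma}

\noindent{\bf Proof.}
The two cones forming $D_t$ have centroids $\frac{nm+\alpha}{n+1}e_1$ and $\frac{nm+\beta}{n+1}e_1$, and their volumes are proportional to $\alpha-m$ and $m-\beta$. Hence
$$(n+1)\,g(D_t)=\big(\alpha+\beta+(n-1)m\big)e_1=\Big(\frac{(n+1)t-n}{t(1-t)}-\frac{a}{t(t-a)}\Big)e_1 .$$
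Now $g(L)=t_1e_1$ and $w(L)=g(D_{t_1})$, where
$$t_1=\frac{\int_a^1s^n\,ds}{\int_a^1s^{n-1}\,ds}=\frac{n}{n+1}+O(a^n)\qquad(a\to 0).$$
At $t=t_1$, the first fraction in the formula for $g(D_t)$ is $O(a^n)$, while the second is at least $a$. Since $n\ge 2$, we get $w(L)=-\omega e_1$ with $\omega>0$ for small $a$. Then
$$p_\lambda(L)=\frac{\int_a^1 s^n\exp(-\lambda\omega s)\,ds}{\int_a^1 s^{n-1}\exp(-\lambda\omega s)\,ds}\ e_1 .$$
This quotient is continuous in $\lambda$. It tends to $a$ as $\lambda\to+\infty$ and to $1$ as $\lambda\to-\infty$, since the weight concentrates at the corresponding endpoint. So it takes every value in $(a,1)$. $\square$

\vskip 2mm
\noindent{\bf Proof of Theorem \ref{noninj}.}
Fix $a$ as in Lemma \ref{axis}, let $t=\frac{2a}{1+a}\in(a,1)$, and choose $p=p_\lambda$ with $p(L)=te_1$. For this $t$,
$$\alpha+\beta=\frac{1+a}{1-a}\Big(1-\frac1a\Big)=-\frac2t=2m,$$
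so $C=D_t$ is centrally symmetric about $me_1$. Then $(C-me_1)^\circ$ is symmetric about $0$, and $F_C(me_1)=0$. On the other hand, $F_C(0)=p(L-te_1)=0$. Thus $Z(C)$ contains the two distinct points $me_1$ and $0$. By (\ref{Z}), $p$ is not injective. $\square$

\end{document}
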